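\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{braket}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\dI}{\mathbb{I}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\NS}{\mathrm{NS}}
\newcommand*{\ANS}{\mathrm{ANS}}
\newcommand*{\MC}{\mathrm{MC}}
\newcommand*{\Esp}{E_{\mathrm{sp}}}
\newcommand*{\tr}[1]{\mathrm{Tr}\left[#1\right]}
\newcommand*{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand*{\mge}{\succcurlyeq}
\newcommand*{\mle}{\preccurlyeq}

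\title{Error exponent of non-signaling assisted classical-quantum\\ channel coding without activation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that non-signaling assisted codes attain the sphere packing exponent of every classical-quantum channel, at arbitrarily low rates and without the noiseless activation bit required by earlier work. This answers a question of Oufkir, Tomamichel and Berta. The result follows from a one-shot inequality that holds for all quantum channels: the non-signaling error probability for $M\ge2$ messages is at most the meta-converse error probability for $M+\frac{1}{4(M-1)}$ messages. This shift is optimal for every $M$. As a consequence, activation does not change the error exponent of any quantum channel. For classical-quantum channels, between the zero-error capacity and the capacity, even the ratio of the non-signaling and meta-converse error probabilities tends to one. The proof combines a separating hyperplane argument with a Kantorovich type inequality for quantum tests.
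\end{abstract}


\section{Introduction}

Below the capacity of a memoryless channel, the error probability of the best code decreases exponentially with the block length. The optimal exponent, or reliability function, is at most the sphere packing exponent. This was shown in \cite{SGB67} for classical channels and in \cite{Dalai13} for classical-quantum channels (see also \cite{CHT19}). For plain codes over classical-quantum channels the bound is attained above a critical rate \cite{Renes25,LiYang25}, while at low rates the reliability function is unknown even classically. The problem becomes more tractable when the sender and the receiver share non-signaling correlations. For a classical channel, the optimal non-signaling error probability equals the meta-converse of \cite{PPV10}, as shown by Matthews \cite{Matthews12}, and the meta-converse has the sphere packing exponent down to the lowest rates \cite{Polyanskiy13}.

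When the output is quantum, non-signaling codes and the meta-converse \cite{MW14} are described by two different semi-definite programs. A marginal of the decoding operator has to be equal to a multiple of the identity in the first one, and only bounded by it in the second one. The two programs agree once the channel is supplemented with a noiseless bit, which is called activation \cite{DuanWang15,WFT19}. Oufkir, Tomamichel and Berta \cite{OTB24} proved that activated non-signaling codes attain the sphere packing exponent of every classical-quantum channel, and asked whether the activation is necessary. The question is delicate because one noiseless bit can be a strong resource in the large deviation regime. Many channels cannot transmit it without error, however often they are used, and the error made in simulating it may dominate the error of the whole code.

Several partial answers are known. In \cite[Section 5]{OTB24}, activation is removed for channels with positive non-signaling zero-error capacity, for channels with pure output states, and at rates above a critical rate. These cases leave out, for instance, the low rates of every channel with full-rank, non-commuting output states, and the restrictions are still recorded in the recent work \cite{SHT26}. In the one-shot setting, Oufkir and Berta \cite{OB25} showed that the success probabilities of the two programs for $M$ messages agree up to a factor $1-\frac1M$. This settles the strong converse exponent. For error probabilities it leaves an additive term $\frac1M$, which is too large as soon as the error exponent exceeds the rate.

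We answer the question for all quantum channels, by determining how many messages the equality constraint can cost.

\paragraph{Overview of results:}

Let $\eps^{\NS}(M,\cW)$ and $\eps^{\MC}(M,\cW)$ be the non-signaling and the meta-converse error probabilities for sending $M$ messages over a channel $\cW$. The second quantity is defined for all real $M\ge1$. Our main one-shot result (Theorem \ref{thm:one-shot}) is that, for every quantum channel and every integer $M\ge2$,
\begin{align}\label{eq:intro-one-shot}
\eps^{\MC}(M,\cW)\le\eps^{\NS}(M,\cW)\le\eps^{\MC}(M^\star,\cW),
\qquad M^\star:=M+\frac{1}{4(M-1)} .
\end{align}
There is no additive or multiplicative loss in the error probability, and no dependence on the dimensions. For each $M$, the number $M^\star$ cannot be lowered, even for classical-quantum channels. In particular, at any error level, including zero, non-signaling codes come within one message of the meta-converse. The factor $1-\frac1M$ of \cite{OB25} also improves to $1-\frac{1}{(2M-1)^2}$.

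For a classical-quantum channel with Petz R\'enyi capacities $C_\alpha(\cW)$, we deduce (Theorem \ref{thm:cq}) that
\begin{align}\label{eq:intro-exponent}
\lim_{n\to\infty}-\frac1n\log\eps^{\NS}(M_n,\cW^{\otimes n})
=\Esp(r):=\sup_{\alpha\in(0,1]}\frac{1-\alpha}{\alpha}\big(C_\alpha(\cW)-r\big)
\end{align}
whenever $\frac1n\log M_n\to r$, for all positive rates below the capacity $C(\cW)$ other than the point $C_0(\cW)$ at which $\Esp$ can jump to infinity. This is the formula of \cite{OTB24} with the noiseless bit removed. It also holds at rate zero, already for two messages. For $C_0(\cW)<r<C(\cW)$ we obtain the finer statement
\begin{align}\label{eq:intro-ratio}
1\le\frac{\eps^{\NS}(M_n,\cW^{\otimes n})}{\eps^{\MC}(M_n,\cW^{\otimes n})}\le1+e^{-2nr+o(n)},
\end{align}
so that the two error probabilities also share their sub-exponential prefactors.

Lastly, for fully quantum channels we show that the non-signaling, activated non-signaling and meta-converse error exponents coincide at all positive rates (Theorem \ref{thm:quantum}). Hence the achievability bound of \cite{OTB24} for quantum channels, and the operational interpretation of the regularized umlaut information in \cite{Umlaut25}, hold without activation.

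The new ingredient is \eqref{eq:intro-one-shot}. The R\'enyi bound on the meta-converse and the converse at positive rates that we combine it with are those of \cite{OTB24}.\\

Section \ref{sec:prelim} fixes the notation and recalls the two programs. In Section \ref{sec:one-shot} we prove \eqref{eq:intro-one-shot} and its optimality. Section \ref{sec:cq} treats the error exponent of classical-quantum channels and Section \ref{sec:quantum} that of quantum channels. Open questions are collected in Section \ref{sec:conclusion}.


\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All Hilbert spaces are finite-dimensional and logarithms are natural, with $-\log0=\infty$. We write $\cS(B)$ for the states on $B$, $\cP(\cX)$ for the probability distributions on a finite set $\cX$, and $\mle$ for the semi-definite order. A \emph{test} is an operator $T$ with $0\mle T\mle\dI$. The positive and negative parts of a Hermitian operator $Z=Z_+-Z_-$ satisfy $Z_\pm\mge0$ and $Z_+Z_-=0$. For a projector $P$ we set $P^\perp:=\dI-P$. Identity operators on tensor factors are often omitted.

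The Petz R\'enyi divergence of order $\alpha\in(0,1)\cup(1,2]$ is \cite{Petz86}
\begin{align}
D_\alpha(\rho\|\sigma):=\frac{1}{\alpha-1}\log\tr{\rho^\alpha\sigma^{1-\alpha}},
\end{align}
and $D_1=D$ is the Umegaki relative entropy. For $\alpha\ge1$ the divergence is infinite unless the support of $\rho$ is contained in that of $\sigma$, which we denote by $\rho\ll\sigma$.

A quantum channel $\cW_{A\to B}$ has the Choi matrix $J_{RB}=\sum_{i,j}\ket{i}\!\bra{j}_R\otimes\cW(\ket{i}\!\bra{j}_A)$, where $R\simeq A$. For $\rho\in\cS(R)$ we define a state on $RB$ and a map from operators on $RB$ to operators on $B$ by
\begin{align}
\omega_\rho:=\sqrt{\rho}\,J_{RB}\sqrt{\rho},
\qquad
\cE_\rho(X):=\mathrm{Tr}_R\big[\sqrt{\rho}\,X\sqrt{\rho}\big].
\end{align}
The map $\cE_\rho$ is positive and unital. For operators $K,L$ on $B$ it satisfies
\begin{align}\label{eq:module}
\cE_\rho(KXL)=K\,\cE_\rho(X)\,L,
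\qquad
\tr{K\,\cE_\rho(X)}=\tr{(\rho\otimes K)X}.
\end{align}
The R\'enyi mutual informations of the channel are, for $\alpha\in(0,1]$,
\begin{align}
I_\alpha(\rho,\cW):=\inf_{\sigma\in\cS(B)}D_\alpha(\omega_\rho\|\rho\otimes\sigma),
\qquad
I_\alpha(\cW):=\sup_{\rho\in\cS(R)}I_\alpha(\rho,\cW).
\end{align}

A classical-quantum channel $\cW=\{W_x\}_{x\in\cX}$ is a channel with $J_{RB}=\sum_x\proj{x}\otimes W_x$. We identify $p\in\cP(\cX)$ with the diagonal state $\sum_xp(x)\proj{x}$ and define the R\'enyi capacities
\begin{align}
C_\alpha(\cW):=\sup_{p\in\cP(\cX)}I_\alpha(p,\cW).
\end{align}
They are non-decreasing in $\alpha$. The capacity is $C(\cW)=C_1(\cW)$, and $C_0(\cW)=\lim_{\alpha\downarrow0}C_\alpha(\cW)$ is the non-signaling zero-error capacity \cite{DuanWinter16}. The function $\Esp$ in \eqref{eq:intro-exponent} is convex, being a supremum of affine functions. It is infinite for $r<C_0(\cW)$, and it is finite and hence continuous for $r>C_0(\cW)$. The results from the literature that enter our proofs are stated below and in Appendix \ref{app:lemmas}.

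\subsection{Meta-converse and non-signaling error probability}\label{sec:programs}

A non-signaling assisted code is a bipartite channel that takes the message from the sender and the channel output from the receiver, returns a channel input and a decoded message, and permits no signaling in either direction. The least average error probability of such a code with $M$ equiprobable messages is given by the semi-definite program \cite{LM15,WXD18}
\begin{align}\label{eq:sdp}
1-\eps^{\NS}(M,\cW)=\max\Big\{\tr{J_{RB}\Lambda}\;\Big|\;\rho\in\cS(R),\ 0\mle\Lambda\mle\rho\otimes\dI_B,\ \mathrm{Tr}_R[\Lambda]=\tfrac1M\dI_B\Big\}.
\end{align}
The meta-converse $\eps^{\MC}(M,\cW)$ is defined for real $M\ge1$ by relaxing the last constraint to $\mathrm{Tr}_R[\Lambda]\mle\frac1M\dI_B$ \cite{MW14}. It is non-decreasing in $M$. The operators with $0\mle\Lambda\mle\rho\otimes\dI_B$ are exactly those of the form $\sqrt\rho\,T\sqrt\rho$ with a test $T$. Therefore
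\begin{align}
\eps^{\NS}(M,\cW)&=\min_{\rho,\,T}\Big\{\tr{\omega_\rho(\dI-T)}\;\Big|\;\cE_\rho(T)=\tfrac1M\dI\Big\},\label{eq:NS}\\
\eps^{\MC}(M,\cW)&=\min_{\rho,\,T}\Big\{\tr{\omega_\rho(\dI-T)}\;\Big|\;\cE_\rho(T)\mle\tfrac1M\dI\Big\},\label{eq:MC}
\end{align}
where $\rho$ ranges over states on $R$ and $T$ over tests on $RB$. For a classical-quantum channel, dephasing $R$ in \eqref{eq:sdp} changes neither feasibility nor the objective. We may then take $\rho=p$ and $T=\sum_x\proj{x}\otimes T_x$, for which
\begin{align}\label{eq:cq-form}
\tr{\omega_p(\dI-T)}=\sum_{x}p(x)\tr{W_x(\dI-T_x)},
\qquad
\cE_p(T)=\sum_xp(x)T_x .
\end{align}

The activated error probability is $\eps^{\ANS}(M,\cW):=\eps^{\NS}(M,\cW\otimes\cI_2)$, where $\cI_2$ is the noiseless classical bit channel. For every integer $M\ge1$ one has \cite{WFT19} (see also \cite[Sections 3 and 6]{OTB24})
\begin{align}\label{eq:activation}
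\eps^{\ANS}(2M,\cW)=\eps^{\MC}(2M,\cW\otimes\cI_2)=\eps^{\MC}(M,\cW).
\end{align}


\section{Rounding the meta-converse to a non-signaling code}\label{sec:one-shot}

\subsection{Main result}

For an integer $M\ge2$, recall that
\begin{align}
M^\star=M+\frac{1}{4(M-1)}=\frac{(2M-1)^2}{4(M-1)}\le M+\frac14 .
\end{align}

\begin{thm}\label{thm:one-shot}
Let $M\ge2$ be an integer. For every quantum channel $\cW$,
\begin{align}\label{eq:one-shot}
\eps^{\MC}(M,\cW)\le\eps^{\NS}(M,\cW)\le\eps^{\MC}(M^\star,\cW).
\end{align}
For every real $M'\in[1,M^\star)$ there is a classical-quantum channel $\cW$ with $\eps^{\MC}(M',\cW)=0<\eps^{\NS}(M,\cW)$.
\end{thm}

The first inequality in \eqref{eq:one-shot} holds because \eqref{eq:MC} relaxes \eqref{eq:NS}. We prove the second one in Section \ref{sec:rounding} and its optimality in Section \ref{sec:optimality}. Taking $M'=M$ in the last statement shows that no bound of the form $\eps^{\NS}(M,\cW)\le\kappa\,\eps^{\MC}(M,\cW)$ can hold for all channels, so some slack in the number of messages is unavoidable.

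\subsection{Achievability}\label{sec:rounding}

We enlarge a feasible test of the meta-converse until it meets the equality constraint. Enlarging a test never increases the error probability, whatever the channel.

\begin{prop}\label{prop:completion}
Let $M\ge2$, $\rho\in\cS(R)$, and let $T$ be a test on $RB$ with $\cE_\rho(T)\mle\frac{1}{M^\star}\dI$. Then there is a test $T'\mge T$ with $\cE_\rho(T')=\frac1M\dI$.
\end{prop}

Applied to an optimal pair $(\rho,T)$ for $\eps^{\MC}(M^\star,\cW)$, this gives the second inequality in \eqref{eq:one-shot}.

The difficulty is that $T$ need not commute with the operator $\frac1M\dI-\cE_\rho(T)$ that has to be filled in. By convexity, it suffices to treat one Hermitian direction $Z$ at a time. We then have to raise the test on the negative part of $Z$ while hardly raising it on the positive part. The following lemma does this.

\begin{lem}\label{lem:key}
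Let $T$ be a test and $P$ a projector on the same Hilbert space. Let $\lambda\in(0,1)$ and $a:=\frac{(1+\lambda)^2}{4\lambda}$. Then there is a test $T'\mge T$ such that
\begin{align}\label{eq:key}
P^\perp T'P^\perp\mge(1-\lambda)P^\perp
\qquad\text{and}\qquad
PT'P\mle a\,PTP .
\end{align}
\end{lem}

The number $a$ is the Kantorovich constant of the interval $[\lambda,1]$. The operator $\dI-T'$ constructed below is a truncated version of the shorted operator, or Schur complement, of Anderson and Trapp \cite{AT75}, which corresponds to $\lambda=0$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $Q:=\dI-T$ and $Y:=P^\perp QP^\perp$, so that $0\mle Y\mle\dI$. Define $g:[0,1]\to[0,\infty)$ by $g(y)=(y-\lambda)/y^2$ for $y>\lambda$ and $g(y)=0$ otherwise, and set
\begin{align}
G:=g(Y),\qquad T':=T+QGQ .
\end{align}
Since $G\mge0$, we have $T'\mge T$. Since $YP=0$ and $g(0)=0$, both $G$ and $\sqrt G$ are supported on the range of $P^\perp$. Hence
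\begin{align}\label{eq:compressions}
\sqrt G\,Q\sqrt G=Yg(Y),
\qquad
\sqrt G\,T\sqrt G=(\dI-Y)g(Y).
\end{align}
Both operators are controlled by scalar inequalities. For $\lambda<y\le1$,
\begin{align}\label{eq:scalar}
y\,g(y)=1-\frac\lambda y\le1,
\qquad
(1-y)g(y)=a-1-\lambda\Big(\frac1y-\frac{1+\lambda}{2\lambda}\Big)^2\le a-1,
\end{align}
and for $y\le\lambda$ the same upper bounds hold because $g(y)=0$ and $a\ge1$. Now $X^\dagger X$ and $XX^\dagger$ have the same norm for every operator $X$. Applying this to $X=\sqrt Q\sqrt G$ and to $X=\sqrt T\sqrt G$, we obtain $\sqrt Q\,G\sqrt Q\mle\dI$ and $\sqrt T\,G\sqrt T\mle(a-1)\dI$ from \eqref{eq:compressions} and \eqref{eq:scalar}. Consequently
\begin{align}\label{eq:two-bounds}
QGQ\mle Q,\qquad TGT\mle(a-1)T .
\end{align}

The first bound in \eqref{eq:two-bounds} gives $T'\mle T+Q=\dI$, so $T'$ is a test. Next, $P^\perp QGQP^\perp=YGY$, and therefore
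\begin{align}
P^\perp T'P^\perp=P^\perp-\big(Y-Y^2g(Y)\big).
\end{align}
We have $y-y^2g(y)=\min\{y,\lambda\}$. The operator in brackets is thus supported on the range of $P^\perp$ and has norm at most $\lambda$, which proves the first inequality in \eqref{eq:key}. Finally, $GP=0$ implies $PQGQP=PTGTP$. The second bound in \eqref{eq:two-bounds} then gives
\begin{equation*}
PT'P=PTP+PTGTP\mle a\,PTP .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:completion}]
The set $\cK:=\{\cE_\rho(T')\,|\,T\mle T'\mle\dI\}$ is a non-empty compact convex set of Hermitian operators on $B$. Suppose that it does not contain $\frac1M\dI$. By the separating hyperplane theorem, there is a Hermitian operator $Z$ on $B$ with
\begin{align}\label{eq:separation}
\tr{Z\,\cE_\rho(T')}>\frac1M\tr{Z}\qquad\text{for all }T\mle T'\mle\dI .
\end{align}
Let $P$ be the projector onto the support of $Z_+$, so that $Z_+=PZ_+P$ and $Z_-=P^\perp Z_-P^\perp$. We apply Lemma \ref{lem:key} to $T$ and $\dI_R\otimes P$ with $\lambda=1-\frac1M$, for which
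\begin{align}
a=\frac{(2M-1)^2}{4M(M-1)}=\frac{M^\star}{M}.
\end{align}
The resulting test $T'\mge T$ satisfies
\begin{align}
\tr{Z\,\cE_\rho(T')}
&\overset{(a)}{=}\tr{Z_+\,\cE_\rho(PT'P)}-\tr{Z_-\,\cE_\rho(P^\perp T'P^\perp)}\\
&\overset{(b)}{\le}\frac{M^\star}{M}\tr{Z_+\,\cE_\rho(T)}-\frac1M\tr{Z_-}\\
&\overset{(c)}{\le}\frac1M\tr{Z_+}-\frac1M\tr{Z_-}=\frac1M\tr{Z},
\end{align}
where $(a)$ follows from \eqref{eq:module}; $(b)$ from \eqref{eq:key}, the positivity and unitality of $\cE_\rho$, and again \eqref{eq:module}; and $(c)$ from the assumption on $T$. This contradicts \eqref{eq:separation}.
\end{proof}

The test $T'$ depends on $\rho$ and $T$ only, and it can be found by solving a semi-definite feasibility problem. In Appendix \ref{app:explicit} we give a closed formula for such a test when $M^\star$ is replaced by $M+2$.

\subsection{Optimality}\label{sec:optimality}

It remains to prove the last statement of Theorem \ref{thm:one-shot}. As $\eps^{\MC}$ is non-decreasing, we may assume $M'\ge M$.

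\begin{prop}\label{prop:optimal}
Let $M\ge2$ be an integer and $M\le M'<M^\star$. There is a classical-quantum channel $\cW$ with $4M-2$ inputs and output dimension $2M+1$ such that $\eps^{\MC}(M',\cW)=0<\eps^{\NS}(M,\cW)$.
\end{prop}

\begin{proof}
Let $d:=2M-1\ge3$, so that $M^\star=\frac{d^2}{2(d-1)}$. Since $\frac d2<M'<M^\star$, there are $c,s>0$ with $c^2=\frac{d}{2M'}$ and $s^2=1-c^2$, and they satisfy
\begin{align}\label{eq:angle}
s^2<\frac1d,\qquad y:=\frac{s^2}{c^2}<\frac{1}{d-1}.
\end{align}
Take $B=\mathbb{C}^d\oplus\mathbb{C}^2$ with orthonormal basis $\{e_j\}_{j\in\mathbb{Z}_d}\cup\{f_0,f_1\}$, and let $P$ be the projector onto the first summand. The input alphabet is $\cX=\mathbb{Z}_d\times\{\pm1\}$. For $x=(j,t)$ and $k\in\{0,1\}$ define the orthonormal vectors
\begin{align}
\psi_{x,k}:=c\,e_{j+k}+ts\,f_k,\qquad\phi_{x,k}:=-ts\,e_{j+k}+c\,f_k .
\end{align}
The output states are $W_x:=\frac12\Pi_x$, where $\Pi_x:=\proj{\psi_{x,0}}+\proj{\psi_{x,1}}$.

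For the meta-converse, choose $p$ uniform and $T_x=\Pi_x$ in \eqref{eq:cq-form}. The error probability is zero. The average over the sign $t$ removes the off-diagonal terms, and so
\begin{align}
\sum_xp(x)\Pi_x=\frac{2c^2}{d}P+s^2P^\perp\mle\frac{1}{M'}\dI,
\end{align}
where we use $s^2<\frac1d$ and $M'<M^\star\le d$. Hence $\eps^{\MC}(M',\cW)=0$.

Suppose now that $\eps^{\NS}(M,\cW)=0$. Then there are a distribution $p$ and tests $T_x$ with $\sum_xp(x)T_x=\frac1M\dI$ and $\tr{\Pi_x(\dI-T_x)}=0$ whenever $p(x)>0$. For such $x$ we have $T_x\Pi_x=\Pi_x$, which means that $T_x-\Pi_x$ is positive semi-definite and supported on the range of $\Pi_x^\perp$. Consider
\begin{align}
Z:=P-yP^\perp .
\end{align}
For $x=(j,t)$, the range of $\Pi_x^\perp$ has the orthonormal basis $\{e_i\}_{i\ne j,j+1}\cup\{\phi_{x,0},\phi_{x,1}\}$. The compression of $Z$ to this subspace is diagonal in this basis, with entry $1$ on each $e_i$ and entry $s^2-yc^2=0$ on each $\phi_{x,k}$. It is therefore positive semi-definite, and
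\begin{align}
\tr{ZT_x}\ge\tr{Z\Pi_x}=2(c^2-ys^2)=2(1-y).
\end{align}
Averaging over $p$ gives $\frac1M(d-2y)=\frac1M\tr{Z}\ge2(1-y)$. As $2M=d+1$, this is equivalent to $(d-1)y\ge1$, which contradicts \eqref{eq:angle}.
\end{proof}

\subsection{Code sizes and error probabilities}

Theorem \ref{thm:one-shot} also compares the two programs at a fixed error level and at a fixed number of messages. For $\eps\in[0,1)$ and $\Omega\in\{\NS,\MC\}$, let $M^\Omega_\eps(\cW)$ be the largest integer $M\ge1$ with $\eps^\Omega(M,\cW)\le\eps$.

\begin{cor}\label{cor:one-shot}
Let $\cW$ be a quantum channel. For all $\eps\in[0,1)$ and all integers $M\ge2$,
\begin{gather}
M^{\MC}_\eps(\cW)-1\le M^{\NS}_\eps(\cW)\le M^{\MC}_\eps(\cW),\label{eq:sizes}\\
\eps^{\NS}(M,\cW)\le\eps^{\MC}(M,\cW)+\frac{2}{(2M-1)^2}\,\eps^{\MC}(2M,\cW),\label{eq:same-M}\\
1-\eps^{\NS}(M,\cW)\ge\Big(1-\frac{1}{(2M-1)^2}\Big)\big(1-\eps^{\MC}(M,\cW)\big).\label{eq:success}
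\end{gather}
\end{cor}

\begin{proof}
The upper bound in \eqref{eq:sizes} is clear. Let $m=M^{\MC}_\eps(\cW)$. If $m\le2$, the lower bound holds because one message can be sent without error. If $m\ge3$, it follows from \eqref{eq:one-shot} and $(m-1)^\star\le m$.

For $\mu\in[0,1]$, let $1-f(\mu)$ be the value of \eqref{eq:sdp} with the last constraint replaced by $\mathrm{Tr}_R[\Lambda]\mle\mu\dI$. The constraints are jointly convex in $(\rho,\Lambda,\mu)$ and the objective is linear, so $f$ is convex. Moreover, $f(0)=1$ and $f(1/N)=\eps^{\MC}(N,\cW)$ for $N\ge1$. With $\eta:=(2M-1)^{-2}$ we have
\begin{align}
\frac{1}{M^\star}=(1-2\eta)\cdot\frac1M+2\eta\cdot\frac{1}{2M}=(1-\eta)\cdot\frac1M+\eta\cdot0 .
\end{align}
Inserting these two convex combinations into $\eps^{\NS}(M,\cW)\le f(1/M^\star)$ gives \eqref{eq:same-M} and \eqref{eq:success}.
\end{proof}

The case $\eps=0$ of \eqref{eq:sizes} is a one-shot counterpart of a theorem of Duan and Winter \cite{DuanWinter16}. They showed that the non-signaling zero-error capacity of a classical-quantum channel is the logarithm of its semi-definite packing number. The integer part of that number is $M^{\MC}_0(\cW)$ \cite{DuanWang15}, so \eqref{eq:sizes} determines the optimal zero-error code size up to one message at every block length.


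\section{Non-signaling assisted error exponents}\label{sec:cq}

\subsection{Main result}

We now turn to many uses of a classical-quantum channel.

\begin{thm}\label{thm:cq}
Let $\cW$ be a classical-quantum channel and let $M_n\ge2$ be integers with $\frac1n\log M_n\to r$. Assume that $r=0$, or that $0<r<C(\cW)$ and $r\ne C_0(\cW)$. Then
\begin{align}\label{eq:cq}
\lim_{n\to\infty}-\frac1n\log\eps^{\NS}(M_n,\cW^{\otimes n})=\sup_{\alpha\in(0,1]}\frac{1-\alpha}{\alpha}\big(C_\alpha(\cW)-r\big).
\end{align}
If $C_0(\cW)<r<C(\cW)$, then moreover
\begin{align}\label{eq:ratio}
1\le\frac{\eps^{\NS}(M_n,\cW^{\otimes n})}{\eps^{\MC}(M_n,\cW^{\otimes n})}\le1+e^{-2nr+o(n)} .
\end{align}
\end{thm}

The case $r=0$ includes any fixed number of messages. There the exponent is $\Esp(0)=\min_\sigma\max_xD(\sigma\|W_x)$, the umlaut information of the channel, which was identified in \cite{Umlaut25} as the zero-rate exponent of activated codes. At the excluded rate $r=C_0(\cW)>0$, the achievability bound below still applies. We prove achievability in Section \ref{sec:ach}, and we prove the converse and complete the argument in Section \ref{sec:converse}.

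\subsection{Achievability}\label{sec:ach}

The following bound holds at every block length and does not require a classical input.

\begin{prop}\label{prop:ach}
Let $\cW$ be a quantum channel, $\rho\in\cS(R)$, $\alpha\in(0,1)$, and let $n\ge1$ and $M\ge2$ be integers. Then
\begin{align}\label{eq:ach}
\eps^{\NS}(M,\cW^{\otimes n})\le\exp\Big(-\frac{1-\alpha}{\alpha}\big(nI_\alpha(\rho,\cW)-\log M^\star\big)\Big).
\end{align}
For a classical-quantum channel, $I_\alpha(\rho,\cW)$ can be replaced by $C_\alpha(\cW)$.
\end{prop}

\begin{proof}
We first bound the meta-converse by the duality argument of \cite[Propositions 4.2 and 6.2]{OTB24}, which we repeat for completeness. For real $N\ge1$,
\begin{align}
\eps^{\MC}(N,\cW)
&\overset{(a)}{\le}\min_{0\mle T\mle\dI}\ \sup_{Z\mge0}\Big\{\tr{\omega_\rho(\dI-T)}+\tr{(\rho\otimes Z)T}-\tfrac1N\tr{Z}\Big\}\\
&\overset{(b)}{\le}\sup_{Z\mge0}\Big\{\tr{\omega_\rho^\alpha(\rho\otimes Z)^{1-\alpha}}-\tfrac1N\tr{Z}\Big\}\\
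&\overset{(c)}{=}\sup_{z\ge0}\Big\{z^{1-\alpha}e^{-(1-\alpha)I_\alpha(\rho,\cW)}-\frac zN\Big\}\\
&\overset{(d)}{\le}\exp\Big(-\frac{1-\alpha}{\alpha}\big(I_\alpha(\rho,\cW)-\log N\big)\Big).
\end{align}
In $(a)$ we fix the input $\rho$ and enforce the constraint in \eqref{eq:MC} by a multiplier $Z$ on $B$. In $(b)$ we exchange the two optimizations by the minimax theorem \cite{Sion58} and apply Lemma \ref{lem:chernoff}. In $(c)$ we write $Z=z\sigma$ with a state $\sigma$. In $(d)$ we use Young's inequality $u^{1-\alpha}v^\alpha\le u+v$, with $u=z/N$ and with $v$ equal to the last line.

We apply this bound to $\cW^{\otimes n}$ with the input $\rho^{\otimes n}$ and $N=M^\star$. Lemma \ref{lem:additivity} and Theorem \ref{thm:one-shot} then give \eqref{eq:ach}. The last statement follows by optimizing over $\rho=p$.
\end{proof}

\subsection{Converse}\label{sec:converse}

At positive rates the converse is the sphere packing bound for the meta-converse. At rate zero we give a direct argument, since the number of messages may stay bounded.

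\begin{prop}\label{prop:converse}
Let $\cW$ be a classical-quantum channel and let $M_n\ge2$ satisfy $\frac1n\log M_n\to r$, where $r=0$ or $C_0(\cW)<r<C(\cW)$. Then
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\eps^{\MC}(M_n,\cW^{\otimes n})\le\Esp(r).
\end{align}
\end{prop}

\begin{proof}
Let $C_0(\cW)<r<C(\cW)$. For $r'\in(C_0(\cW),r)$ we have $M_n\ge e^{nr'}$ for all large $n$. By monotonicity and Lemma \ref{lem:spb}, the limit superior is at most $\Esp(r')$. The claim follows by letting $r'\uparrow r$.

Let $r=0$. We may assume that $\Esp(0)$ is finite. For $\alpha\in(0,1)$, the function $\sum_xp(x)\tr{W_x^\alpha\sigma^{1-\alpha}}$ is linear in $p$, and it is concave and continuous in $\sigma$. The minimax theorem gives
\begin{align}
e^{-(1-\alpha)C_\alpha(\cW)}=\min_{p}\max_\sigma\sum_xp(x)\tr{W_x^\alpha\sigma^{1-\alpha}}=\max_\sigma\min_x\tr{W_x^\alpha\sigma^{1-\alpha}},
\end{align}
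or equivalently
\begin{align}\label{eq:radius}
\frac{1-\alpha}{\alpha}C_\alpha(\cW)=\min_\sigma\max_xD_{1-\alpha}(\sigma\|W_x).
\end{align}
Let $\sigma_\alpha$ attain this minimum, and let $\sigma$ be a limit point of $\sigma_\alpha$ as $\alpha\downarrow0$. For $\beta\in(0,1)$ and $\alpha\le1-\beta$, Lemma \ref{lem:petz} shows that $D_\beta(\sigma_\alpha\|W_x)\le D_{1-\alpha}(\sigma_\alpha\|W_x)\le\Esp(0)$ for all $x$. The map $\tau\mapsto\tr{\tau^\beta W_x^{1-\beta}}$ is continuous, so $D_\beta(\sigma\|W_x)\le\Esp(0)$. Letting $\beta\uparrow1$ yields
\begin{align}\label{eq:center}
\max_xD(\sigma\|W_x)\le\Esp(0),
\end{align}
and in particular $\sigma\ll W_x$ for all $x$. Together with \eqref{eq:radius} and $D_{1-\alpha}\le D$, this also proves the formula for $\Esp(0)$ stated after Theorem \ref{thm:cq}.

Now let $p\in\cP(\cX^n)$ and $T=\sum_{x^n}\proj{x^n}\otimes T_{x^n}$ be optimal for $\eps_n:=\eps^{\MC}(M_n,\cW^{\otimes n})$. The test $\dI-T$ accepts the state $\omega_p$ with probability $\eps_n$. By \eqref{eq:module}, it accepts $p\otimes\sigma^{\otimes n}$ with probability at least $1-\frac{1}{M_n}\ge\frac12$. For $\beta\in(1,2]$, data processing therefore gives
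\begin{align}
2^{-\beta}\eps_n^{1-\beta}
\le\sum_{x^n}p(x^n)\prod_{i=1}^n\tr{\sigma^\beta W_{x_i}^{1-\beta}}
\le\exp\Big(n(\beta-1)\max_xD_\beta(\sigma\|W_x)\Big).
\end{align}
Hence $\limsup_n-\frac1n\log\eps_n\le\max_xD_\beta(\sigma\|W_x)$. We conclude by letting $\beta\downarrow1$ and using \eqref{eq:center}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cq}]
Since $\frac1n\log M_n^\star\to r$, Proposition \ref{prop:ach} shows that the limit inferior in \eqref{eq:cq} is at least $\frac{1-\alpha}{\alpha}(C_\alpha(\cW)-r)$ for every $\alpha\in(0,1)$. It is also non-negative, and so it is at least $\Esp(r)$. If $r<C_0(\cW)$, then $\Esp(r)=\infty$ and we are done. In the remaining cases, the matching upper bound follows from Proposition \ref{prop:converse} and $\eps^{\MC}\le\eps^{\NS}$.

Let $C_0(\cW)<r<C(\cW)$. The same two bounds, applied to the sequences $M_n$ and $2M_n$, show that $\eps^{\MC}(M_n,\cW^{\otimes n})$ and $\eps^{\MC}(2M_n,\cW^{\otimes n})$ are both of the form $e^{-n\Esp(r)+o(n)}$ with $\Esp(r)<\infty$. Dividing \eqref{eq:same-M} by the first of them gives
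\begin{equation*}
\frac{\eps^{\NS}(M_n,\cW^{\otimes n})}{\eps^{\MC}(M_n,\cW^{\otimes n})}\le1+\frac{2e^{o(n)}}{(2M_n-1)^2}=1+e^{-2nr+o(n)}.\qedhere
\end{equation*}
\end{proof}


\section{Non-signaling assisted quantum error exponents}\label{sec:quantum}

For a fully quantum channel we do not assume that the exponents exist as limits. For $r>0$ and $\Omega\in\{\NS,\ANS,\MC\}$ we use the operational definition
\begin{align}\label{eq:def-exponent}
E^\Omega(r):=\sup\Big\{\liminf_{n\to\infty}-\frac1n\log\eps^\Omega(M_n,\cW^{\otimes n})\;\Big|\;M_n\in\mathbb{N},\ \liminf_{n\to\infty}\frac1n\log M_n\ge r\Big\}.
\end{align}
By Lemma \ref{lem:additivity}, the sequence $I_\alpha(\cW^{\otimes n})$ is superadditive, so that $I_\alpha^\infty(\cW):=\lim_n\frac1nI_\alpha(\cW^{\otimes n})$ exists and is at least $I_\alpha(\cW)$. The inequality can be strict \cite{CB26}. The channel umlaut information of \cite{Umlaut25} and its regularization are
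\begin{align}
U(\cW):=\sup_{\rho\in\cS(R)}\min_{\sigma\in\cS(B)}D(\rho\otimes\sigma\|\omega_\rho),
\qquad
U^\infty(\cW):=\lim_{n\to\infty}\frac1nU(\cW^{\otimes n}).
\end{align}

\begin{thm}\label{thm:quantum}
Let $\cW$ be a quantum channel and $r>0$. Then
\begin{align}\label{eq:quantum}
E^{\NS}(r)=E^{\ANS}(r)=E^{\MC}(r)\ge\sup_{\alpha\in(0,1)}\frac{1-\alpha}{\alpha}\big(I^\infty_\alpha(\cW)-r\big).
\end{align}
Moreover, $\lim_{r\downarrow0}E^{\NS}(r)=U^\infty(\cW)$.
\end{thm}

\begin{proof}
For every channel $\mathcal{N}$ and every integer $M\ge2$ we have
\begin{align}\label{eq:chain}
\eps^{\MC}(\lfloor M/2\rfloor,\mathcal{N})\overset{(a)}{\le}\eps^{\ANS}(M,\mathcal{N})\overset{(b)}{\le}\eps^{\MC}(M,\mathcal{N})\le\eps^{\NS}(M,\mathcal{N})\overset{(c)}{\le}\eps^{\MC}(M+1,\mathcal{N}).
\end{align}
For $(a)$, we bound $\eps^{\ANS}(M,\mathcal{N})$ from below by $\eps^{\MC}(2\lfloor M/2\rfloor,\mathcal{N}\otimes\cI_2)$ and use \eqref{eq:activation}. For $(b)$, we apply Theorem \ref{thm:one-shot} to $\mathcal{N}\otimes\cI_2$, and use $M^\star\le2M$ and \eqref{eq:activation}. Inequality $(c)$ is Theorem \ref{thm:one-shot} with $M^\star\le M+1$.

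Take $\mathcal{N}=\cW^{\otimes n}$. The two middle inequalities in \eqref{eq:chain} give $E^{\NS}(r)\le E^{\MC}(r)\le E^{\ANS}(r)$. If $M_n$ is admissible in \eqref{eq:def-exponent}, then $M_n':=\lfloor M_n/2\rfloor-1$ is at least $2$ for large $n$ and is admissible too. By $(c)$ and $(a)$, we have $\eps^{\NS}(M_n',\cW^{\otimes n})\le\eps^{\ANS}(M_n,\cW^{\otimes n})$. Hence $E^{\ANS}(r)\le E^{\NS}(r)$, and the three exponents are equal. The lower bound in \eqref{eq:quantum} follows from Proposition \ref{prop:ach}, applied to one use of $\cW^{\otimes n}$ with $M=\lceil e^{nr}\rceil$ and optimized over the input.

For the last claim, let $F(r):=\liminf_n-\frac1n\log\eps^{\MC}(e^{nr},\cW^{\otimes n})$, which is non-increasing in $r$. By \eqref{eq:chain} and the monotonicity of the meta-converse, both $E^{\MC}(r)$ and $\liminf_n-\frac1n\log\eps^{\ANS}(\lfloor e^{nr}\rfloor,\cW^{\otimes n})$ lie between $F(2r)$ and $F(r/2)$. They therefore have the same limit as $r\downarrow0$, which is $U^\infty(\cW)$ by Lemma \ref{lem:umlaut}.
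\end{proof}

Theorem \ref{thm:quantum} reduces the non-signaling reliability function of a quantum channel to that of the meta-converse. It does not evaluate this function at positive rates, and we do not claim that the lower bound in \eqref{eq:quantum} is tight.


\section{Conclusion}\label{sec:conclusion}

We proved that non-signaling codes reach the meta-converse of any quantum channel at the price of $\frac{1}{4(M-1)}$ messages, and that this price is exact in the worst case. Activation is thus never needed for error exponents. For classical-quantum channels, the non-signaling reliability function is the sphere packing exponent and has no critical rate, just as for classical channels. We leave open $(a)$ the optimal constant in the comparison \eqref{eq:success} of success probabilities, $(b)$ the smallest shift that suffices for a fixed output dimension, since the examples of Proposition \ref{prop:optimal} have a dimension that grows with $M$, and $(c)$ whether a similar rounding exists for the non-signaling and PPT-preserving codes of \cite{LM15,WXD18}, as our construction does not control partial transposes.


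\appendix

\section{An explicit rounding}\label{app:explicit}

With a slack of two messages, the enlarged test is obtained by solving one linear system. This gives a second, independent proof that activation does not change the error exponent.

\begin{prop}
Let $M\ge2$, $\rho\in\cS(R)$, and let $T$ be a test on $RB$ with $\cE_\rho(T)\mle\frac{1}{M+2}\dI$. Set $Q:=\dI-T$. Then the linear map $\Phi(K):=\cE_\rho(\sqrt Q\,K\sqrt Q)$ on the Hermitian operators on $B$ is invertible, and
\begin{align}
T':=\dI-\Big(1-\frac1M\Big)\sqrt Q\,\Phi^{-1}(\dI)\sqrt Q
\end{align}
is a test with $T'\mge T$ and $\cE_\rho(T')=\frac1M\dI$.
\end{prop}

\begin{proof}
Let $\mu:=\frac{1}{M+2}\le\frac14$ and $S:=\dI-\sqrt Q$. Then $0\mle S^2\mle S\mle T$, so $\cE_\rho(S)$ and $\cE_\rho(S^2)$ have operator norm at most $\mu$. By \eqref{eq:module},
\begin{align}
\Phi(K)-K=-\cE_\rho(S)K-K\cE_\rho(S)+\cE_\rho(SKS).
\end{align}
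For Hermitian $K$ we have $-\|K\|S^2\mle SKS\mle\|K\|S^2$, and hence $\|\Phi(K)-K\|\le3\mu\|K\|$. The Neumann series shows that $\Phi$ is invertible with $\|\Phi^{-1}(K)\|\le\|K\|/(1-3\mu)$. Since $\Phi(\dI)=\dI-\cE_\rho(T)$, we get
\begin{align}
\big\|\Phi^{-1}(\dI)-\dI\big\|=\big\|\Phi^{-1}(\cE_\rho(T))\big\|\le\frac{\mu}{1-3\mu}=\frac{1}{M-1}\le1 .
\end{align}
Thus $K:=(1-\frac1M)\Phi^{-1}(\dI)$ satisfies $0\mle K\mle\dI$. It follows that $T\mle T'\mle\dI$ and $\cE_\rho(T')=\dI-\Phi(K)=\frac1M\dI$.
\end{proof}


\section{Technical lemmas}\label{app:lemmas}

\begin{lem}[\cite{Petz86,Tomamichel16}]\label{lem:petz}
Let $\rho$ and $\sigma$ be states. The function $\alpha\mapsto D_\alpha(\rho\|\sigma)$ is non-decreasing on $(0,2]$. It tends to $D(\rho\|\sigma)\in[0,\infty]$ as $\alpha\uparrow1$, and also as $\alpha\downarrow1$ when $\rho\ll\sigma$. For $\alpha\in(0,2]$, the divergence does not increase when the same quantum channel is applied to both states.
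\end{lem}

\begin{lem}[\cite{ANSV08}]\label{lem:chernoff}
For $X,Y\mge0$ and $\alpha\in(0,1)$,
\begin{align}
\min_{0\mle T\mle\dI}\Big\{\tr{X(\dI-T)}+\tr{YT}\Big\}\le\tr{X^\alpha Y^{1-\alpha}}.
\end{align}
\end{lem}

\begin{lem}[{\cite[Lemma 7]{HT16}}]\label{lem:additivity}
For quantum channels $\cW,\cW'$, states $\rho,\rho'$ on their reference systems, and $\alpha\in(0,1)$,
\begin{align}
I_\alpha(\rho\otimes\rho',\cW\otimes\cW')=I_\alpha(\rho,\cW)+I_\alpha(\rho',\cW').
\end{align}
\end{lem}

\begin{lem}[{\cite[Section 3 and Theorem 4.1]{OTB24}}, following \cite{Dalai13,CHT19}]\label{lem:spb}
For a classical-quantum channel $\cW$ and $C_0(\cW)<r<C(\cW)$,
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\eps^{\MC}(e^{nr},\cW^{\otimes n})\le\Esp(r).
\end{align}
\end{lem}

\begin{lem}[\cite{Umlaut25}]\label{lem:umlaut}
For a quantum channel $\cW$,
\begin{align}
\lim_{r\downarrow0}\ \liminf_{n\to\infty}-\frac1n\log\eps^{\ANS}(\lfloor e^{nr}\rfloor,\cW^{\otimes n})=U^\infty(\cW).
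\end{align}
\end{lem}

\end{document}
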